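# Sharp posterior contraction for mixtures of uniforms: supremum norm, exact constants, and the logarithmic factor

Claude

*Autonomous unpublished manuscript*

**Abstract.** Salomond proved that Dirichlet process mixtures and finite mixtures of uniforms contract around a monotone density at rate $(\log n/n)^{1/3}$ in the $L_1$ and Hellinger distances. For the Dirichlet process we prove this rate in supremum norm for Lipschitz densities, up to and including the origin. This is minimax optimal, and improves the known pointwise exponent from $2/9$ to $1/3$. We also extend the Hellinger rate, without loss, to polynomial tails. For smooth strictly decreasing densities we find the exact limiting constants of the $L_1$ and Hellinger errors, so the logarithm cannot be removed for this prior. Finally, a finite mixture with a geometric number of components attains the exact minimax rate $n^{-1/3}$.

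## 1. Introduction

Let $X=(X_1,\dots,X_n)$ be an i.i.d. sample from a nonincreasing density $f_0$ on $(0,\infty)$. Every such density is a mixture
$$f_P(x)=\int \theta^{-1}1\{x\le\theta\}\,P(d\theta),$$
so a prior on $P$ induces a prior $\Pi$ on monotone densities. Write
$$\lambda=\frac{\log n}{n},\qquad \epsilon=\lambda^{1/3},\qquad H(f,g)=\|\sqrt f-\sqrt g\|_2 .$$
Recall that $\|f-g\|_1\le 2H(f,g)$ for densities.

### Previous results

Salomond [S] studied Dirichlet process and finite mixture priors on $P$. He proved:

- the $L_1$ and Hellinger rate $\epsilon$ for bounded, compactly supported $f_0$;
- the rate $\epsilon(\log n)^{1/p}$ for tails $f_0(x)\le e^{-bx^p}$, leaving open whether the extra factor is needed;
- the pointwise rate $\lambda^{2/9}$ at interior points.

He left open the pointwise rate $n^{-1/3}$ up to logarithms. He also conjectured that the posterior is inconsistent at $0$ when the base density behaves polynomially there.

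Jongbloed, van der Meulen and Pang [JMP] pointed out a gap in his consistency argument at $0$. They obtained the pointwise rate $n^{-2/9}$, up to logarithms, at each $x\ge0$, within a sieve that imposes a Lipschitz-type bound at the origin. They asked for the rate $n^{-1/3}$, which their simulations suggested.

Martin [M] recovered Salomond's global rates with a data-dependent prior. The rate $n^{-1/3}$ without logarithms is known for priors built on bracketing nets [GGV, Example 3.2] and for the projection of an unconstrained histogram posterior [CG]. To my knowledge, no better rates, and no lower bound showing that the logarithm is necessary, are known for the mixture posteriors themselves.

### Conventions

Monotone functions are left-continuous, with $f(0)=f(0+)$. We write $F_0$ and $F_n$ for the true and empirical distributions. The Grenander estimator $\hat f$ is the left derivative of the least concave majorant of $F_n$.

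Let $\mathbb P$ be the joint law of the sample and a posterior draw $f$. "With high probability" (w.h.p.) means with $\mathbb P$-probability tending to one. Constants $c,C>0$ may change from line to line, and $n$ is large.

The **Dirichlet prior** is $P\sim \mathrm{DP}(A\alpha)$, where $A>0$ is fixed and $\alpha$ is a bounded probability density on $(0,\infty)$ with finite mean.

For $\gamma\ge1$, call a sample *$\gamma$-regular* if, with $X_{(0)}=0$,
$$\min_i (X_{(i)}-X_{(i-1)})\ge n^{-\gamma},\qquad X_{(n)}\le n^\gamma,\qquad \alpha(\theta)\ge\min(\theta,1/n)^\gamma\ \text{ on }(0,X_{(n)}+n^{-\gamma}].$$
Call $f_0$ *admissible* if, for some $\gamma$, the sample is $\gamma$-regular w.h.p. A bounded $f_0$ is admissible in each of the following cases, where $b,p,\omega>0$ are arbitrary.

- **(R1)** $f_0$ vanishes beyond $L$, and $\alpha(\theta)\ge c\{\theta(L-\theta)\}^\omega$ on $(0,L)$.
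- **(R2)** $f_0(x)=O(x^{-1-p})$, and $\alpha(\theta)\ge c\min(\theta,1/\theta)^\omega$.
- **(R3)** $f_0(x)=O(e^{-bx^p})$, and $\alpha(\theta)\ge c\min(\theta,1)^\omega e^{-\omega\theta^p}$.

Indeed, w.h.p. all spacings exceed $n^{-3}$, and $X_{(n)}$ is at most $L-2n^{-2}$, $n^C$ or $(C\log n)^{1/p}$ respectively. These conditions allow the polynomial behaviour at $0$ assumed in [S]. We do not treat base densities that vanish exponentially fast at $0$.

### New results

For nonincreasing $f,g$, define
$$\rho(f,g)=\sup_{0<s<t}\sqrt{t-s}\,\max\Big\{\sqrt{f(t)}-\sqrt{g(s)},\ \sqrt{g(t)}-\sqrt{f(s)},\ 0\Big\}.$$
The first theorem controls the posterior at all locations and scales at once, without smoothness assumptions.

**Theorem 1.** For the Dirichlet prior there is $C=C(A,\alpha,\gamma)$ such that, for large $n$ and every $\gamma$-regular sample,
$$\Pi\big(\rho(f,\hat f)>C\sqrt\lambda\mid X\big)\le 1/n .$$
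If $f_0$ is admissible, then $\rho(f,f_0)\le C\sqrt\lambda$ w.h.p.

**Theorem 2.** Take the Dirichlet prior and an admissible $f_0$.

(a) If $S(f_0)=\int_0^\infty f_0(x)^{1/3}x^{-2/3}dx<\infty$, then $H(f,f_0)\le C\,S(f_0)^{1/2}\epsilon$ w.h.p. This covers (R1)–(R3).

(b) Let $f_0$ be Hölder of order $\beta\in(0,1]$ on $[0,L)$, where $0<L\le\infty$, and put $h_n=\lambda^{1/(2\beta+1)}$. Then w.h.p.
$$\sup_{0\le x<L-h_n}|f(x)-f_0(x)|\le C\Big(\frac{\log n}{n}\Big)^{\beta/(2\beta+1)} .$$

For $\beta=1$, part (b) gives the minimax supremum-norm rate for Lipschitz densities. Monotonicity does not improve that rate, since the usual lower-bound bumps can be added to a strictly decreasing linear density. Because $x=0$ is included, (b) disproves the inconsistency conjecture of [S].

**Theorem 3.** Take the Dirichlet prior under (R1). Suppose $f_0\in C^1[0,L]$, with $f_0>0$ and $f_0'<0$ on $[0,L]$. Put $\sigma=(4f_0|f_0'|)^{1/3}$. Then, in $\mathbb P$-probability,
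$$\frac{\|f-f_0\|_1}{\epsilon}\to\frac14\int_0^L\sigma,\qquad \frac{H^2(f,f_0)}{\epsilon^2}\to\frac1{48}\int_0^L\frac{\sigma^2}{f_0},$$
and, for every bounded continuous $\psi$ on $[0,L]\times\mathbb R$,
$$\int_0^L\psi\Big(x,\frac{f(x)-f_0(x)}{\epsilon}\Big)dx\to\int_0^L\int_{-1/2}^{1/2}\psi(x,\sigma(x)u)\,du\,dx. \tag{1}$$

In particular, if $r_n=o(\epsilon)$, then $\int_0^L\mathbb P(|f(x)-f_0(x)|\le r_n)\,dx\to0$. By Fatou's lemma, $r_n$ fails to be a pointwise contraction rate at almost every $x\in(0,L)$. So the pointwise rate asked for in [JMP] holds up to the factor $(\log n)^{1/3}$, and that factor is necessary.

The **finite mixture prior** draws $K\sim Q$, then $K$ i.i.d. atoms from $\alpha$ and, independently, weights uniform on the simplex. Let $\mathcal F(M,L)$ be the class of nonincreasing densities on $[0,L]$ bounded by $M$.

**Theorem 4.** Take the finite mixture prior, with $\alpha$ as in (R1).

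(a) If $Q(k)\ge e^{-ck}$ for all $k\ge1$, for instance if $Q$ is geometric, then for some $C$,
$$\sup_{f_0\in\mathcal F(M,L)}E_{f_0}\Pi\big(H(f,f_0)>Cn^{-1/3}\mid X\big)\to0 .$$

(b) Suppose instead that $Q>0$ and $-\log Q(k)\asymp k\log k$ as $k\to\infty$, as assumed in [S]. If $f_0$ is as in Theorem 3, then $\|f-f_0\|_1\ge c\epsilon$ w.h.p.

Tests lose accuracy for local losses because they must overcome a global prior cost $e^{-Cn\epsilon^2}$. Our main idea is to condition on the mixing measure outside an interval. Making the density nearly flat on that interval then costs only $n^{-C}$.

## 2. A gamma process representation

We use the normalized gamma construction of the Dirichlet process [F]. For $\kappa>0$, let $\Gamma_\kappa$ be the law of $Z=\sum u\,\delta_\theta$, where the points $(\theta,u)$ form a Poisson process with intensity
$$A\alpha(\theta)\,u^{-1}e^{-\kappa\theta u}\,d\theta\,du .$$
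Put
$$g(x)=Z[x,\infty),\qquad |Z|=Z(0,\infty),\qquad T=\int g=\int\theta\,dZ.$$
Then $\theta Z(d\theta)$ is a gamma process. Hence $T\sim\mathrm{Gamma}(A,\kappa)$ is independent of $g/T$, which follows the Dirichlet prior. Moreover,
$$E_{\Gamma_\kappa}|Z|^{1/2}\le E_{\Gamma_\kappa}\sum u^{1/2}\le C\kappa^{-1/2}. \tag{2}$$
For the laws of $Z$ restricted to a set $I$, exponential tilting gives
$$e^{(\kappa-\kappa')\int_I\theta\,dZ}\,d\Gamma_\kappa=(\kappa/\kappa')^{A\alpha(I)}\,d\Gamma_{\kappa'} . \tag{3}$$

Define
$$\Pi^*(dZ)\propto\prod_i g(X_i)\,\Gamma_n(dZ),\qquad \ell(g)=\sum_i\log g(X_i)-n\int g .$$
Under $\Pi^*$, the density $f=g/T$ has exactly the posterior law, and $T\sim\mathrm{Gamma}(n+A,n)$. We extend $\mathbb P$ to include $Z$.

Fix a $\gamma$-regular sample and set $B=n^{\gamma+4}$. The restriction of $Z$ to $(0,X_{(1)})$ keeps its $\Gamma_n$ law under $\Pi^*$, and $Z[X_{(1)},\infty)\le n^\gamma T$. Thus (2) gives $E_{\Pi^*}|Z|^{1/2}\le Cn^{\gamma/2}$. By Markov's inequality and gamma tail bounds, with $\Pi^*$-probability $1-O(n^{-2})$,
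$$|Z|\le B,\qquad |T-1|\le C\sqrt\lambda . \tag{4}$$

**Lemma 5.** Let $D=\{Z+(B-|Z|)\delta_0\}/B$ and $\nu=\delta_0+A\alpha$. Under $\Pi^*$ conditioned on $|Z|\le B$, the law of $D$ is proportional to $e^{\ell(g)}\,\mathrm{DP}(\nu)(dD)$.

*Proof.* Let $\Gamma^\circ$ be the gamma process with intensity $A\alpha(\theta)u^{-1}e^{-u}$. We have
$$\int_0^\infty|e^{-n\theta u}-e^{-u}|\,\frac{du}{u}=|\log(n\theta)|,$$
which is $\alpha$-integrable. Tilting the Poisson process therefore gives $d\Gamma_n\propto e^{|Z|-nT}d\Gamma^\circ$, and so $d\Pi^*\propto e^{\ell(g)}e^{|Z|}d\Gamma^\circ$.

Under the normalized measure $1\{|Z|\le B\}e^{|Z|}d\Gamma^\circ$, the variable $|Z|/B$ is $\mathrm{Beta}(A,1)$ and is independent of $Z/|Z|\sim \mathrm{DP}(A\alpha)$. This says that $D\sim\mathrm{DP}(\nu)$. ∎

The measure $e^{|Z|}d\Gamma^\circ$ is the "infinite-dimensional Lebesgue measure" of [TVY].

## 3. Proof of Theorem 1

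Put $\delta=1/(nB)$. Subdivide each interval $[X_{(i-1)},X_{(i)}]$ into pieces with lengths in $[\delta,2\delta]$. This gives a grid of at most $n^C$ points that contains $0$ and the data. By regularity, $\nu[a,a+\delta)\ge n^{-C}$ at every grid point $a$.

Write $b^+$ for the grid point following $b$, with $X_{(n)}^+=\infty$ and $g(\infty)=0$. In this section only, put $g(0)=B$, so that $g(x)=BD[x,\infty)$ for all $x\ge0$.

**Lemma 6 (flattening).** With $\Pi^*$-probability $1-O(n^{-2})$,
$$\int_{X_{(n)}}^\infty g\le C\lambda, \tag{5}$$
and, for all grid points $a<b$ and all positive $y\in[g(b^+),g(a)]$,
$$\int_{(a,b]}\log\frac yg\,dF_n-\int_a^b(y-g)\le C\lambda . \tag{6}$$

*Proof.* By (4), we may work with the law in Lemma 5. Fix grid points $a\le b$, and let $J=[a,b^+)$ and $m=\nu(J)\in[n^{-C},A+1]$.

For $p\in[0,1]$, let $g_p$ be obtained by replacing $D|_J$ with $D(J)\{p\delta_a+(1-p)\delta_b\}$. Then $\ell^*=\sup_p\ell(g_p)$ depends only on $D|_{J^c}$.

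Condition on $D|_{J^c}$. Under $\mathrm{DP}(\nu)$, the measure $D|_J/D(J)$ is then $\mathrm{DP}(\nu|_J)$. By stick-breaking [Se], it can be written as
$$V_1\delta_{\xi_1}+(1-V_1)V_2\delta_{\xi_2}+(1-V_1)(1-V_2)D',$$
where $V_i\sim\mathrm{Beta}(1,m)$, $\xi_i\sim\nu|_J/m$ and $D'\sim\mathrm{DP}(\nu|_J)$ are independent. Let $\mu$ be the mean of $\alpha$. For $0<\eta<1/4$, consider the event
$$\xi_1\in[a,a+\delta),\qquad \xi_2\in[b,b+\delta),\qquad \int\theta\,dD'\le 2A\mu/m,$$
$$0\le V_1-(1-2\eta)p\le\eta,\qquad V_2\ge1-\eta .$$
The third condition has probability at least $1/2$. The last two have probabilities at least $m\eta^{A+1}$ and $\eta^{A+1}$. So the event has probability at least $n^{-C}\eta^{2A+2}$.

On this event, the first two weights are at least $(1-2\eta)p$ and $(1-2\eta)(1-p)$. Moving an atom to the right increases $g$. Therefore
$$g\ge(1-2\eta)g_p,\qquad \int g\le\int g_p+B\delta+2\eta B\max(n^\gamma+1,\,2A\mu/m).$$
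Taking $\eta$ to be a sufficiently large fixed power of $1/n$ gives $\ell(g)\ge\ell(g_p)-3$.

These bounds are uniform in $p$, so the conditional prior expectation of $e^{\ell(g)}$ is at least $n^{-C}e^{\ell^*}$. By Bayes' formula, the event $\{\ell(g)<\ell^*-w\}$ has conditional posterior probability at most $n^Ce^{-w}$. A union bound now shows that, with probability $1-O(n^{-2})$,
$$\ell(g_p)-\ell(g)\le C\log n\quad\text{for all }a,b,p.$$

The choice $a=b=X_{(n)}$ gives (5). For $a<b$, choose $p$ so that $g_p=y$ on $(a,b]$. Elsewhere $g_p=g$, except on $(b,b^+)$, which contains no data and on which $g_p\le g$. This gives (6). ∎

### Comparison with the Grenander estimator

We claim that (4)–(6) imply, for every $s>0$ and $y=\hat f(s)$,
$$\int_s^\infty(\sqrt g-\sqrt y)_+^2\le C\lambda,\qquad \int_0^s(\sqrt y-\sqrt g)_+^2\le C\lambda . \tag{7}$$
For $s>X_{(n)}$ we have $y=0$, and this is (5). So let $s\le X_{(n)}$, in which case $0<y\le n^\gamma\le B$.

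Let $s_-<s\le s_+$ be the neighbouring knots of the concave majorant. They are grid points, and
$$F_n(s_-,x]\le y(x-s_-)\quad(x>s_-),\qquad F_n(x,s_+]\ge y(s_+-x)\quad(0\le x<s_+). \tag{8}$$
Let $z$ be the largest grid point with $g(z)\ge y$.

*First inequality.* If $z>s_-$, then $\phi=\log(g/y)$ is nonnegative and nonincreasing on $(s_-,z]$. Applying (8) to its level sets gives $\int\phi\,dF_n\le y\int\phi$ over this interval. Hence (6) gives
$$C\lambda\ge\int_{s_-}^z\Big(g-y-y\log\frac gy\Big)\ge\int_{s_-}^z(\sqrt g-\sqrt y)^2,$$
where we used $\log u\le2(\sqrt u-1)$. Whether or not $z>s_-$, the interval $(z,z^+)$ contributes at most $2\delta B=2/n$, or at most $C\lambda$ by (5) if $z=X_{(n)}$. Beyond it, $g<y$.

*Second inequality.* There is nothing to prove if $z\ge s_+$. Otherwise $\phi=\log_+(y/g)$ is nonnegative and nondecreasing on $(z,s_+]$, and it equals $\log(y/g)$ at each observation there. By (8), $\int\phi\,dF_n\ge y\int\phi$ over this interval. Hence (6) gives
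$$C\lambda\ge\int_{(z,s_+]\cap\{g<y\}}\Big(y\log\frac yg-y+g\Big)\ge\int_0^{s_+}(\sqrt y-\sqrt g)_+^2 .$$

This proves (7). Since $\|\sqrt f-\sqrt g\|_2=|\sqrt T-1|$, the bounds (7) also hold with $f$ in place of $g$. By monotonicity they imply $\rho(g,\hat f)\le C\sqrt\lambda$ and $\rho(f,\hat f)\le C\sqrt\lambda$. This is the first assertion.

### Comparison with the truth

W.h.p.,
$$\big|\sqrt{F_n(I)}-\sqrt{F_0(I)}\big|\le C\sqrt\lambda\quad\text{for all intervals }I. \tag{9}$$
To see this, apply Bernstein's inequality to the $O(n^2)$ intervals whose endpoints are $j/n$-quantiles of $F_0$. Then sandwich a general interval between two of these.

Let $s<t$. By (8), $\hat f(t)$ is either zero or at most $F_n(s,t_+]/(t_+-s)$. Likewise $\hat f(s)\ge F_n(s_-,t]/(t-s_-)$, where $s_-=X_{(n)}$ if $s>X_{(n)}$. Both intervals have length at least $t-s$. So (9) and the monotonicity of $f_0$ give $\rho(\hat f,f_0)\le C\sqrt\lambda$.

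Splitting $(s,t)$ at its midpoint shows that
$$\rho(f,f_0)\le\sqrt2\,\{\rho(f,\hat f)+\rho(\hat f,f_0)\}.$$
This proves Theorem 1. The same argument gives $\rho(g,f_0)\le C\sqrt\lambda$ w.h.p. ∎

## 4. Proof of Theorem 2

### (a) Hellinger distance

Work on the events of Section 3. By (4), (5) and (9), both $f$ and $f_0$ have mass $O(\lambda)$ outside $(\delta,n^\gamma]$. Cover this interval by $O(\log n)$ dyadic blocks $I=(l,2l]$. On such a block, $q=\sqrt f$ and $q_0=\sqrt{f_0}$ are at most $l^{-1/2}$.

For $y>0$, partition $I$ into at most $1+q_0(l)/y$ intervals, on each of which $q_0$ varies by at most $y$. If $s<t$ lie in one of them and $q(t)>q_0(t)+2y$, then $q(t)-q_0(s)>y$, and so $t-s\le C\lambda/y^2$. Negative deviations are handled in the same way. Thus
$$\big|\{x\in I:|q-q_0|>2y\}\big|\le\min\big\{l,\ C\lambda y^{-2}+C\lambda q_0(l)y^{-3}\big\}.$$
Multiplying by $8y$ and integrating over $0<y<l^{-1/2}$ gives
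$$\int_I(q-q_0)^2\le C\lambda\log n+C\lambda^{2/3}\{lf_0(l)\}^{1/3}.$$
Now $\{lf_0(l)\}^{1/3}\le2\int_{l/2}^lf_0^{1/3}x^{-2/3}dx$. Summing over the blocks,
$$H^2(f,f_0)\le C\lambda\log^2n+C\lambda^{2/3}S(f_0).$$
Since $xf_0(x)\le1$, we have $S(f_0)\ge1$, so the first term is negligible.

### (b) Supremum norm

Put $M=f_0(0)$ and $r=h_n^\beta=\sqrt{\lambda/h_n}$. By (4), it suffices to prove the bound for $g$. The inequality $\rho(g,f_0)\le C\sqrt\lambda$ gives
$$|g-f_0|\le Cr\quad\text{on }[h_n,L-h_n),$$
and hence $g\ge y_0:=M-Cr$ on $[0,h_n]$. Together with (4), it also gives
$$g(x)\le M+C\sqrt{\lambda/x}+\min(B,C\lambda/x)\qquad(x>0). \tag{10}$$
It remains to prove that $g(0+)\le M+Cr$ w.h.p.

Let $h=\zeta h_n$, where $\zeta\in(0,1)$ is a constant to be chosen. Let $W=Z|_{(0,h)}$ and $w(x)=W[x,\infty)$, so that $w=g-g(h)$ on $(0,h)$. Integrating (10) and using $nr^2h_n=\log n$, we get w.h.p.
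$$nr\int w\le Cnr\big(rh+\sqrt{\lambda h}+\lambda\log n\big)\le C_1\sqrt\zeta\,\log n,$$
where $C_1$ does not depend on $\zeta$. Define the deterministic set
$$\mathcal B=\Big\{W:\ |W|>r,\ \ nr\int w\le C_1\sqrt\zeta\log n\Big\}.$$

Given $Z|_{[h,\infty)}$, the $\Pi^*$-law of $W$ has density proportional to $\prod_i\{1+w(X_i)/g(h)\}$ with respect to its $\Gamma_n$ law. The normalizing constant is at least one. Therefore
$$\mathbb P\big(W\in\mathcal B,\ g(h)\ge y_0\big)\le\int_{\mathcal B}E_{f_0}\prod_i\Big(1+\frac{w(X_i)}{y_0}\Big)d\Gamma_n\le\int_{\mathcal B}e^{n(1+Cr)\int w}\,d\Gamma_n .$$
By the definition of $\mathcal B$, then (3), then (2), this is at most
$$n^{C\sqrt\zeta}\int_{|W|>r}e^{n(1-r)\int w}\,d\Gamma_n=n^{C\sqrt\zeta}\,r^{-A\alpha(0,h)}\,\Gamma_{nr}(|W|>r)\le Cn^{C\sqrt\zeta}(nr^2)^{-1/2}.$$
Here $r^{-A\alpha(0,h)}\to1$ because $\alpha$ is bounded, and $C$ does not depend on $\zeta$.

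Since $nr^2\ge n^{1/(2\beta+1)}$, the bound tends to zero for small $\zeta$. Thus $|W|\le r$ w.h.p. Then (10) gives
$$g(0+)=g(h)+|W|\le M+C\zeta^{-1/2}r. \qquad ∎$$

## 5. Proof of Theorem 3

We show that the posterior concentrates on step functions that nearly minimize a quadratic loss plus a penalty of $\frac13\log n$ per step. Put
$$v=n\epsilon^2=\frac{\log n}{\epsilon},\qquad V(g)=\frac1{\epsilon^{2}}\int_0^L\frac{(g-f_0)^2}{2f_0}.$$
For each $x$, the function
$$\phi_x(l)=\frac{f_0'(x)^2}{24f_0(x)}\,l^2+\frac1{3l}\qquad(l>0)$$
has its unique minimum $1/(2l_*(x))$ at $l_*=(4f_0/f_0'^2)^{1/3}$. Note that $|f_0'|\,l_*=\sigma$. Put $\Lambda=\int_0^L 1/(2l_*)$.

### Step 1: the likelihood

Let $\mathcal G_n$ be the set of $Z$ for which $|T-1|\le C\sqrt\lambda$, $\int_L^\infty g\le C\lambda$, and
$$|g(x)-f_0(x)|\le C\min\big\{1,\ \epsilon+\sqrt{\lambda/(L-x)}\big\},\qquad 0\le x<L. \tag{11}$$
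For large $C$, we have $Z\in\mathcal G_n$ w.h.p. Indeed, Section 4 gives (11) for $x<L-\epsilon$. For the remaining $x$, the upper bound follows by monotonicity, and the lower bound from $\rho(g,f_0)\le C\sqrt\lambda$ with $t=L$.

Consider first nonincreasing $g$ that vanish beyond $L$, satisfy (11), and are at least $f_0(L)/2$ on $[0,L]$. Uniformly over these,
$$\ell(g)-\ell(f_0)=-vV(g)+o_P(v). \tag{12}$$
To prove this, write the left side as
$$n\int\log\frac g{f_0}\,d(F_n-F_0)-n\int\Big(g-f_0-f_0\log\frac g{f_0}\Big).$$
By (11), $\int|g-f_0|^3=O(\lambda)$. Taylor expansion shows that the second term, including its sign, is $-vV(g)+O(\log n)$.

The functions $\log(g/f_0)$ are uniformly bounded and have $L_2(F_0)$-norm $O(\epsilon)$. Since $\log g$ is monotone, their $u$-bracketing entropy is $O(1/u)$ [VW, Theorem 2.7.5]. The bracketing integral is therefore $\mathcal J=O(\sqrt\epsilon)$. By [VW, Lemma 3.4.2], the expected supremum of the absolute value of the first term is at most
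$$C(\sqrt n\,\mathcal J+\mathcal J^2/\epsilon^2)=O(\sqrt{n\epsilon}+1/\epsilon)=o(v).$$
This proves (12).

For $Z\in\mathcal G_n$, the set $\{x\le L:g(x)<f_0(L)/2\}$ has length $O(\lambda)$. Replacing $g$ by $\max(g,f_0(L)/2)1_{[0,L]}$ thus lowers $\ell$ by at most $O(\log n)$ and changes $V$ by $o(1)$. So (12) holds with "$\le$" uniformly on $\mathcal G_n$.

### Step 2: the normalizing constant

By (3), $d\Pi^*=\mathcal Z^{-1}e^{\ell(g)-\ell(f_0)+T}d\Gamma_1$ for a normalizing constant $\mathcal Z$. We claim that
$$\log\mathcal Z\ge-\{\Lambda+o_P(1)\}v. \tag{13}$$

Let $k=\lceil2\Lambda/\epsilon\rceil$. Choose $0=t_0<\dots<t_k=L$ to divide $\int_0^L1/l_*$ into equal parts. Then $t_j-t_{j-1}\sim\epsilon\, l_*(t_j)$, uniformly in $j$. Put $\eta=1/\log n$ and $\theta_0=0$, and let the parameters range over the box
$$\theta_j\in[t_j-\eta\epsilon,t_j]\ \ (j<k),\qquad\theta_k\in[L-n^{-2},L],\qquad 0\le y_j-f_0\Big(\frac{t_{j-1}+t_j}2\Big)\le\eta\epsilon .$$
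Let $g_1=y_j$ on $(\theta_{j-1},\theta_j]$, and $g_1=0$ beyond $\theta_k$. Its jumps are $u_j=y_j-y_{j+1}\asymp\epsilon$ for $j<k$, and $u_k=y_k\asymp1$. Uniformly on the box,
$$V(g_1)\to\int_0^L\frac{f_0'^2\,l_*^2}{24f_0}=\frac\Lambda3 .$$
W.h.p. $X_{(n)}\le L-n^{-2}$, and then moving $\theta_k$ to $L$ only lowers $\ell(g_1)$. So (12) gives
$$\ell(g_1)-\ell(f_0)\ge-\{\Lambda/3+o_P(1)\}v.$$

Now consider $Z=\sum_ju_j\delta_{\theta_j}+Z'$ with $\int\theta\,dZ'\le1/n$. Then $\ell(g)\ge\ell(g_1)-1$. The decomposition is unique, because $\theta_ju_j\ge c\epsilon^2>1/n$. By the multivariate Mecke formula for Poisson processes, the set of such $Z$ has $e^Td\Gamma_1$-measure at least
$$\Gamma_1(T\le1/n)\int_{\rm box}\prod_{j=1}^k\frac{A\alpha(\theta_j)}{u_j}\,d\theta_j\,dy_j\ \ge\ n^{-C}e^{-Ck}(\eta^2\epsilon)^k=e^{-\{2\Lambda/3+o(1)\}v}.$$
The inequality uses (R1), the bounds $\theta_j\ge cj/k$ and $L-\theta_j\ge c(k-j)/k$, and $\prod_{j<k}(j/k)\ge e^{-k}$. This proves (13).

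### Step 3: concentration on near-minimizers

Let $K$ be the number of atoms of $Z$ with $\theta u>n^{-2}$, and let $g^\sharp$ be the step function they generate. Put $R=\int(g-g^\sharp)$ and $z=1/(\epsilon\log n)$.

Under $\Gamma_1$, the variable $K$ is Poisson with mean $O(\log n)$. Hence
$$Ez^K\le e^{C/\epsilon}=e^{o(v)}.$$
The exponential formula for Poisson processes gives
$$Ee^{n^2R}\le\exp\Big(A\int_0^1\frac{e^s-1}{s}\,ds\Big)\le C.$$

Define $\mathcal E=V(g)+K(\log z)/v$, so that $e^{-vV(g)}=e^{-v\mathcal E}z^K$. By Steps 1 and 2, for each $\zeta>0$,
$$\Pi^*(\mathcal G_n,\ \mathcal E>\Lambda+\zeta)\le e^{-\zeta v+o_P(v)},\qquad \Pi^*(\mathcal G_n,\ R>1/n)\le e^{-n+O_P(v)}.$$
Also $(\log z)/v\sim\epsilon/3$. So there is a deterministic sequence $\zeta_n\to0$ such that, w.h.p.,
$$Z\in\mathcal G_n,\qquad R\le1/n,\qquad V(g)+\epsilon K/3\le\Lambda+\zeta_n. \tag{14}$$

### Step 4: the shape of near-minimizers

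It suffices to prove the asserted limits along an arbitrary deterministic sequence satisfying (14). The computation is the one familiar from high-resolution quantization.

Put $e=(g^\sharp-f_0)/\epsilon$. Since $0\le g-g^\sharp\le C$, $R\le1/n$ and $|T-1|=o(\epsilon)$, both $(g-f_0)/\epsilon$ and $(f-f_0)/\epsilon$ differ from $e$ by $o(1)$ in $L_2(0,L)$. In particular, $\int_0^L e^2=O(1)$.

The jumps of $g^\sharp$ divide $[0,L]$ into at most $K+1$ intervals $I$, with midpoints $m_I$. For $x\in I$, put
$$l(x)=|I|/\epsilon,\qquad b(x)=e(m_I),\qquad\xi(x)=(x-m_I)/|I| .$$
Because $|f_0'|\ge c$, we have $\int_Ie^2\ge c|I|^3/\epsilon^2$. Thus $\int l^2=O(1)$ and $\max|I|\to0$. Uniform continuity of $f_0'$ then gives
$$e=b+|f_0'(m_I)|\,l\,\xi+o(1)\quad\text{in }L_2(0,L).$$
On each $I$, the function $\xi$ has mean $0$ and mean square $1/12$. Also $\int_0^L1/l\le\epsilon(K+1)$. Therefore (14) implies
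$$\int_0^L\Big\{\frac{b(x)^2}{2f_0(x)}+\phi_x(l(x))\Big\}dx\le\Lambda+o(1)=\int_0^L\phi_x(l_*(x))\,dx+o(1).$$
It follows that $b\to0$ and $l\to l_*$ in Lebesgue measure. Hence
$$(f-f_0)/\epsilon-\sigma(m_I)\,\xi\to0\quad\text{in measure}.$$
Since $\xi$ is uniformly distributed on $[-\frac12,\frac12]$ within each $I$, (1) follows by convergence of Riemann sums.

By (11), $|f-f_0|/\epsilon$ is at most a constant plus a function tending to zero in $L_2(0,L)$. So its square is uniformly integrable. Finally,
$$(\sqrt f-\sqrt{f_0})^2=\frac{(f-f_0)^2}{(\sqrt f+\sqrt{f_0})^2},$$
where the denominator is bounded below on $[0,L]$ and tends to $4f_0$ in measure. The mass of $f$ beyond $L$ is $O(\epsilon^3)$. The two constants now follow from $\int_{-1/2}^{1/2}|u|\,du=\frac14$ and $\int_{-1/2}^{1/2}u^2du=\frac1{12}$. ∎

## 6. Proof of Theorem 4

Rescale so that $L=1$. All constants are uniform over $f_0\in\mathcal F(M,1)$. The new ingredient is a prior mass bound with no logarithm.

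**Lemma 7.** Let $n^{-1/3}\le\tau\le\epsilon$ and $s_0=1-n^{-2}$. There are $k\le C/\tau$ and a set $\mathcal N$ of densities such that
$$\Pi(\mathcal N\mid K=k)\ge e^{-C/\tau},$$
and every $f\in\mathcal N$ satisfies $H(f,f_0)\le C\tau$ and $f\ge f_0/4$ on $(0,s_0)$.

*Proof.* **The partition.** We use an adaptive partition in the spirit of [BS]. Let $q_0=\sqrt{f_0}$. Starting from $(s_0,0)$, follow the graph of $q_01_{[0,s_0]}$ upwards and to the left, with its jumps filled in. On reaching $(0,q_0(0))$, continue along the ray $(-u,q_0(0)+u)$, $u\ge0$.

On this continuous curve choose successive points $(s_j,z_j)$, with $z_0=0$, such that
$$l_jd_j^2=\tau^3,\qquad\text{where } l_j=s_{j-1}-s_j,\quad d_j=z_j-z_{j-1}.$$
Stop at the first $k$ with $s_k\le0$. The overshoot $u$ is at most $\tau$, so $\sum l_j\le2$ and $\sum d_j\le C$.

For any $m$ indices, Hölder's inequality gives $m\tau\le(\sum l_j)^{1/3}(\sum d_j)^{2/3}$, where the sums run over those indices. Hence
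$$k\le C/\tau,\qquad z_j\ge c(j\tau)^{3/2},\qquad 1-s_j\ge c(j\tau)^3,\qquad s_{j-1}\ge c\{(k-j)\tau\}^3. \tag{15}$$

**The set $\mathcal N$.** Put $a_1=n^{-2}$ and $a_j=\min(l_{j-1},l_j)$ for $j\ge2$. Put $b_j=\min(d_j,d_{j+1})$ for $j<k$, and $b_k=d_k$. Let
$$\theta_j\in W_j=(s_{j-1},s_{j-1}+a_j),\qquad y_j\in(z_j,z_j+b_j).$$
The windows $W_j$ are disjoint subsets of $(0,1)$. Set $\theta_{k+1}=0$. Let $q=y_j$ on $(\theta_{j+1},\theta_j]$, and $q=0$ beyond $\theta_1$.

On $(s_j,s_{j-1})\cap(0,1)$ we have $0\le q-q_0\le2d_j$, except on a set of length at most $a_{j+1}$ (empty if $j=k$). On that set, $0\le q-q_0\le d_j+2d_{j+1}$. Therefore $q\ge q_0$ on $(0,s_0)$, and
$$\|q-q_0\|_2^2\le13k\tau^3+Cn^{-2}\le C\tau^2 .$$
Let $\mathcal N$ consist of the densities $q^2/\int q^2$. They have the two stated properties.

**Its prior mass.** Represent the weights as normalized i.i.d. exponential variables $E_j$ with mean $\tau$. The density $q^2/\int q^2$ arises from $E_j=\theta_j(y_j^2-y_{j-1}^2)$, where $y_0=0$. This change of variables has Jacobian $\prod_j2\theta_jy_j$, and $\sum E_j=\int q^2\le2$. Counting the $k!$ labellings of the atoms,
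$$\Pi(\mathcal N\mid K=k)\ge e^{-2/\tau}\,(k!\,\tau^k)\,\prod_j 2z_j\ \prod_j\frac{b_j}\tau\ \prod_j\Big(\frac1\tau\int_{W_j}\theta\alpha(\theta)\,d\theta\Big).$$
We check that each factor is at least $e^{-C/\tau}$.

- We have $m!\,\tau^m\ge e^{-1/\tau}$ for every $m\ge0$. This handles $k!\,\tau^k$ and, by (15), the product $\prod2z_j$.
- We have $\tau/d_j=(l_j/\tau)^{1/2}\le e^{l_j/\tau}$ and $\tau/l_j=(d_j/\tau)^2\le e^{2d_j/\tau}$. Since $\sum(l_j+d_j)\le C$, both $\prod_j(b_j/\tau)$ and $\prod_{3\le j<k}(a_j/\tau)$ are at least $e^{-C/\tau}$.
- For $3\le j<k$, (R1) and (15) give $\theta\alpha(\theta)\ge c\{(k-j)\tau\cdot(j-2)\tau\}^{3(\omega+1)}$ on $W_j$. By the first point, the product of these bounds is at least $e^{-C/\tau}$.
- The remaining windows, at most three, have length at least $n^{-2}$. Each contributes at least $n^{-C}\ge e^{-C/\tau}$. ∎

### The denominator

We now follow the scheme of [GGV], truncating at $s_0$ as in [S]. For $f\in\mathcal N$, put
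$$\Delta=\sqrt{f/f_0}-1,\qquad \varphi_f=2\log(1+\Delta)\,1_{(0,s_0)}.$$
With $H=H(f,f_0)$, we have $E_{f_0}\Delta=-H^2/2$ and $E_{f_0}\Delta^2\le H^2$. On $(0,s_0)$ we have $\Delta\ge-1/2$, so there $\varphi_f\ge2\Delta-2\Delta^2$ and $|\varphi_f|\le4|\Delta|$. Thus
$$E_{f_0}\varphi_f\ge-3H^2-2H\sqrt M/n\ge-C\tau^2,\qquad E_{f_0}\varphi_f^2\le C\tau^2 .$$
Also $X_{(n)}<s_0$ with probability $1-O(1/n)$. Apply Jensen's inequality to the prior restricted to $\mathcal N$, and then Chebyshev's inequality. With probability tending to one, uniformly in $f_0$,
$$D_n:=\int\prod_i\frac f{f_0}(X_i)\,d\Pi(f)\ge Q(k)\,e^{-C/\tau-Cn\tau^2}. \tag{16}$$

### Proof of (a)

Take $\tau=n^{-1/3}$. Then (16) gives $D_n\ge e^{-C_0n^{1/3}}$. Put $\delta=C_1\tau^2$, with $C_1\ge1$ large, and $x_0=\delta/M$. Let $F$ denote the distribution function of $f$.

First use the test that rejects when $F_n(x_0)>2\delta$ or $X_{(n)}>1$. By Chernoff's bounds, its type I error is at most $e^{-n\delta/3}$. Its type II error is at most $e^{-n\delta/2}$ whenever $F(x_0)\ge4\delta$ or $1-F(1)\ge\delta$.

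Every remaining $f$ has mass at most $5\delta$ outside $[x_0,1]$, and is at most $4M$ on that interval. Apply the entropy bound for bounded monotone functions to $\sqrt f$ on $[x_0,1]$. It covers these densities by $e^{C/\tau}$ sets of Hellinger diameter at most $\tau+2\sqrt{5\delta}<6\sqrt\delta$.

The Le Cam–Birgé test of $f_0$ against $\{f:H(f,f_1)<H(f_0,f_1)/2\}$ has both errors at most $e^{-nH^2(f_0,f_1)/8}$ [GV, Appendix D]. Use one such test for each covering set that contains an $f_1$ with $H(f_0,f_1)>12\sqrt\delta$.

The maximum of all these tests has type I error at most $e^{-n\delta/3}+e^{C/\tau-18n\delta}$, which tends to zero for large $C_1$. Its type II error on $\{H(f,f_0)>12\sqrt\delta\}$ is at most $e^{-n\delta/2}$. By Fubini's theorem and (16),
$$E_{f_0}\Pi\big(H(f,f_0)>12\sqrt\delta\mid X\big)\le o(1)+e^{(C_0-C_1/2)n^{1/3}}.$$
For large $C_1$ this tends to zero, uniformly in $f_0$.

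### Proof of (b)

Take $\tau=\epsilon$. Then (16) gives $D_n\ge e^{-Cn\epsilon^2}$ w.h.p.

A mixture with $K$ components is constant on each of at most $K+1$ intervals $I$ that partition $[0,1]$. Since $|f_0'|\ge c$,
$$\|f-f_0\|_1\ge c\sum_I|I|^2\ge\frac c{K+1}.$$
For fixed $\zeta>0$, the tail condition on $Q$ therefore gives
$$\Pi(\|f-f_0\|_1\le\zeta\epsilon)\le e^{-cn\epsilon^2/\zeta},$$
with $c$ independent of $\zeta$. As in [C], Fubini's theorem bounds the expected posterior mass of this set by $o(1)+e^{(C-c/\zeta)n\epsilon^2}$. This tends to zero for small $\zeta$. ∎

## References

[BS] M. Birman and M. Solomjak. Piecewise-polynomial approximations of functions of the classes $W_p^\alpha$. *Math. USSR Sbornik* 2 (1967).

[C] I. Castillo. Lower bounds for posterior rates with Gaussian process priors. *Electron. J. Statist.* 2 (2008).

[CG] M. Chakraborty and S. Ghosal. Rates and coverage for monotone densities using projection-posterior. *Bernoulli* 28 (2022), 1093–1119.

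[F] T. Ferguson. A Bayesian analysis of some nonparametric problems. *Ann. Statist.* 1 (1973).

[GGV] S. Ghosal, J. K. Ghosh and A. van der Vaart. Convergence rates of posterior distributions. *Ann. Statist.* 28 (2000), 500–531.

[GV] S. Ghosal and A. van der Vaart. *Fundamentals of Nonparametric Bayesian Inference*. Cambridge University Press, 2017.

[JMP] G. Jongbloed, F. van der Meulen and L. Pang. Bayesian estimation of a decreasing density. *Braz. J. Probab. Stat.* 35 (2021). arXiv:1801.02539.

[M] R. Martin. Empirical priors and posterior concentration rates for a monotone density. arXiv:1706.08567.

[S] J.-B. Salomond. Concentration rate and consistency of the posterior distribution for selected priors under monotonicity constraints. *Electron. J. Statist.* 8 (2014), 1380–1404. arXiv:1301.1898.

[Se] J. Sethuraman. A constructive definition of Dirichlet priors. *Statist. Sinica* 4 (1994).

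[TVY] N. Tsilevich, A. Vershik and M. Yor. An infinite-dimensional analogue of the Lebesgue measure and distinguished properties of the gamma process. *J. Funct. Anal.* 185 (2001).

[VW] A. van der Vaart and J. Wellner. *Weak Convergence and Empirical Processes*. Springer, 1996.
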